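# A short proof of Navas's theorem on the growth of groups of $C^{1+\alpha}$ diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navas proved that a finitely generated group of $C^{1+\alpha}$ diffeomorphisms of an interval, the line or the circle is virtually nilpotent if it has subexponential growth, or more generally if it contains no free semigroup on two generators. We give a short, elementary proof of the full theorem. The point is that the derived subgroups of such a group are finitely generated, so their supports directly provide the nested intervals needed for a distortion estimate.

## 1. Introduction

Call a group **NFS** if it contains no free semigroup on two generators. Groups of subexponential growth are NFS, and so are subgroups and quotients of NFS groups. The derived series of a group $G$ is written $G_0=G$, $G_{k+1}=[G_k,G_k]$.

Fix $0<\alpha\le 1$; larger exponents reduce to this case. Let $\mathrm{Diff}^{1+\alpha}_+(M)$ be the group of orientation-preserving $C^1$ diffeomorphisms of $M$ whose derivative is $\alpha$-Hölder on compact sets. Let $k(\alpha)$ be the least integer $k\geq 2$ with $\alpha(1+\alpha)^{k-2}\ge1$.

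**Theorem.** *Let $M$ be $[0,1]$, $[0,1)$, $\mathbb R$ or $S^1$, and let $G\le \mathrm{Diff}^{1+\alpha}_+(M)$ be NFS.*

1. *$G$ is solvable. Its derived length is at most $k(\alpha)$ for $[0,1]$ and $[0,1)$, and at most $k(\alpha)+1$ for $\mathbb R$ and $S^1$.*
2. *If $G$ is finitely generated, it is virtually nilpotent.*

*In particular, $\mathrm{Diff}^{1+\alpha}_+(M)$ has no finitely generated subgroup of intermediate growth.*

### Previous work

This is the main theorem of Navas [N1, Theorem B], together with its extensions in that paper. The bounds on the derived length there are larger by one.

To my knowledge, the argument of [N1] is the only proof available so far. Recent papers such as [KMST] and [EK] quote the result from there. Kim, Koberda and Rivas [KKR] abstracted its analytic step into a "nesting lemma". The complementary result that the theorem fails in class $C^1$ [N1, Theorem A] already has a short proof, due to Kim, Matte Bon, de la Salle and Triestino [KMST]. We recall it in the appendix.

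Navas's analytic step needs a chain of nested intervals, an element $f$, and a *finite* set of diffeomorphisms. For every image of the chain under a positive power of $f$, each interval must be moved off itself, inside the preceding one, by a member of that finite set. Most of the work in [N1] goes into producing this configuration. It uses:

- invariant Radon measures and translation numbers (§2.1);
- a free-semigroup construction showing that "minimal levels" exist, and an operation that selects them (§2.4.1);
- an inductive choice of elements and intervals, and another free-semigroup construction showing that certain sets of return times have bounded gaps (§2.4.2).

The estimate then gives solvability, and a theorem of Rosenblatt [R] is quoted to finish.

### What is new

We show that the configuration comes directly from the derived series. Take the components, through one point, of the supports of $G_1,G_2,\dots$. Since $G_k$ is **normal**, every image of such a component is again one. Since $G_k$ is **finitely generated**, one finite set serves for all images at once. This removes §§2.4.1–2.4.2 of [N1] entirely, and no invariant measures are needed.

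The finite generation is classical. It goes back to Milnor [M]; see also [R], [Ro], [LMR]. It was missed in [N1], where §2.4.2 begins by saying that it can fail for groups of intermediate growth.

The other ingredients are also known, and I claim no novelty for them individually.

- The facts about elements in the proof of Lemma 2 are standard for actions without crossings. See [N1, §2.1], which credits Salhi and Solodov, and [KKR, §2].
- The estimate in Section 4 is a streamlined form of Navas's, which builds on [DKN].
- Section 5 is a version of the Milnor–Wolf argument. It is included so that Rosenblatt's theorem need not be quoted.

Rosenblatt's results have also been applied by Malicet and Militon [MM] to NFS groups of smoother diffeomorphisms of Cantor sets.

The proof quotes only two textbook theorems.

- **Hölder's theorem** [N2, §2.2]. A group with a bi-invariant Archimedean total order is abelian.
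- **Kolchin's theorem** [S, Part I, Ch. V]. A subgroup of $\mathrm{GL}_d(\mathbb Q)$ consisting of unipotent matrices is upper unitriangular in some basis of $\mathbb Q^d$.

## 2. The derived subgroups are finitely generated

Any two elements of an NFS group satisfy a relation $u=v$, where $u,v$ are distinct positive words **of the same length** in two letters. Indeed, if $u$ is shorter than $v$, choose a letter $z$ such that $uz$ is not a prefix of $v$, and use the relation $uzv=vzu$.

In a shortest such relation, the first letters differ and the last letters differ, since otherwise we could cancel. Apply this to the pair $g,\ ag$, and put $a_i=g^iag^{-i}$. Since
$$(a^{\varepsilon_0}g)\cdots(a^{\varepsilon_n}g)=a_0^{\varepsilon_0}\cdots a_n^{\varepsilon_n}\,g^{n+1},$$
we obtain, for any $a,g$ in an NFS group, a relation
$$a_0^{\varepsilon_0}\cdots a_n^{\varepsilon_n}=a_0^{\delta_0}\cdots a_n^{\delta_n},\qquad \varepsilon_i,\delta_i\in\{0,1\},\quad \varepsilon_0\ne\delta_0,\quad \varepsilon_n\ne\delta_n. \tag{1}$$

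**Lemma 1.** *If $G$ is finitely generated and NFS, then every $G_k$ is finitely generated.*

*Proof.* Relation (1) can be solved for $a_0$ and for $a_n$, so
$$\langle a_0,\dots,a_{n-1}\rangle=\langle a_0,\dots,a_n\rangle=\langle a_1,\dots,a_n\rangle.$$
This subgroup is therefore normalized by $g$. Hence $\langle g^iag^{-i}:i\in\mathbb Z\rangle$ is finitely generated for all $a,g\in G$.

Let $N$ be a normal subgroup with $G/N$ cyclic, generated by $gN$. Write $G=\langle g,b_1,\dots,b_r\rangle$ with $b_j\in N$. The subgroup $B\le N$ generated by all the $g^ib_jg^{-i}$ is finitely generated and normal in $G$, and $G/B$ is cyclic. So $N/B$ is cyclic, and $N$ is finitely generated.

Since $G/G_1$ is finitely generated abelian, $G_1$ is reached from $G$ in finitely many such steps. Now induct on $k$. ∎

## 3. Orbitals

Let $H$ be a group of increasing homeomorphisms of an open interval. An **orbital** of $H$ is a connected component of the set of points moved by some element of $H$. An orbital of an element $h$ is an orbital of $\langle h\rangle$.

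The orbitals of $H$ are pairwise disjoint, $H$-invariant open intervals. The orbitals of a normal subgroup of $H$ are permuted by $H$.

**Lemma 2.** *Suppose that $H$ is NFS and generated by a finite set $S$. Let $I$ be an orbital of $H$.*

*(a) $I$ is an orbital of some $s\in S$.*

*(b) For this $s$ and any orbital $J\subseteq I$ of $H_1=[H,H]$, the intervals $s^nJ$, $n\in\mathbb Z$, are pairwise disjoint.*

*Proof.* First, orbitals of elements of $H$ are nested or disjoint. Otherwise two elements have orbitals $(a,b)$ and $(c,d)$ with $a<c<b<d$. Fix $y\in(c,b)$. A suitable power of the first element maps $[c,b]$ into $(y,b]$, and a suitable power of the second maps $[c,b]$ into $[c,y)$. By ping-pong these two powers generate a free semigroup, a contradiction.

(a) Fix $x\in I$. Among the finitely many orbitals of elements of $S$ that contain $x$, let $L\subseteq I$ be the largest. If $L\ne I$, an endpoint of $L$ lies in $I$, and hence in an orbital of some element of $S$. That orbital meets $L$ and is not contained in $L$. So it strictly contains $L$, a contradiction.

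(b) We have $H=P\sqcup N\sqcup P^{-1}$, where
$$N=\{h\in H: h\text{ fixes a point of }I\},\qquad P=\{h\in H: h(x)>x\text{ for all }x\in I\}.$$
If $g,h\in N$, then (a) shows that $I$ is not an orbital of $\langle g,h\rangle$, so $g$ and $h$ have a common fixed point in $I$. Thus $N$ is a subgroup, and it is clearly normal.

The set $P$ is closed under products and conjugation. Also $PN\subseteq P$: if $p\in P$ and $h\in N$ fixes $x\in I$, then $ph\notin N$ and $ph(x)>x$. So $P$ defines a bi-invariant total order on $H/N$.

This order is Archimedean. Indeed, given $p\in P$, $h\in H$ and $x\in I$, we have $p^n(x)>h(x)$ for large $n$, and then $h^{-1}p^n\in P\cup N$. By Hölder's theorem, $H_1\subseteq N$.

By Lemma 1 we may apply (a) to $H_1$. It shows that $J$ is an orbital of an element of $N$, so $J\ne I$. Hence $J$ has an endpoint in $I$, and every $s^n$ with $n\neq0$ moves that endpoint. The intervals $s^nJ$ are therefore distinct orbitals of $H_1$, so they are pairwise disjoint. ∎

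## 4. Solvability

We prove part 1 of the Theorem. A bound on the derived length can be checked on finitely generated subgroups, so assume that $G$ is finitely generated.

### The intervals

By restriction, it suffices to treat $M=[0,1)$. Put $m=k(\alpha)-1\geq 1$, so that $\alpha(1+\alpha)^{m-1}\ge1$. By Lemma 1, each $G_k$ has a finite generating set $S_k$.

Suppose that $G_{m+1}$ moves a point $x\in(0,1)$. Let $J_k$ be the orbital of $G_k$ containing $x$, so that
$$J_0\supseteq J_1\supseteq\dots\supseteq J_{m+1}.$$
By Lemma 2, $J_0$ is an orbital of some $f\in G$ for which the intervals $f^nJ_1$, $n\in\mathbb Z$, are pairwise disjoint. Replacing $f$ by its inverse if necessary, assume $f(y)<y$ on $J_0$. Then the intervals $f^nJ_1$ with $n\ge0$ all lie in the compact interval $K=[0,f^{-1}(x)]$.

Let $C$ be a common $\alpha$-Hölder constant on $K$ for $\log f'$ and for the derivatives of the elements of $S_1\cup\dots\cup S_m$. Put $\ell_k(n)=|f^nJ_k|$. By disjointness, $\sum_{n\ge0}\ell_1(n)\le1$. We claim that
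$$\ell_{k+1}(n)\le C\,\ell_k(n)^{1+\alpha}\qquad(1\le k\le m,\ n\ge0). \tag{2}$$

By normality, $I=f^nJ_k$ is an orbital of $G_k$, and $J=f^nJ_{k+1}\subseteq I$ is an orbital of $G_{k+1}$. Lemma 2 gives $s\in S_k$ with $sI=I$ and $sJ\cap J=\varnothing$. Since $s$ fixes the endpoints of $I$, we have $s'=1$ somewhere in $I$. Hence $|s'-1|\le C|I|^\alpha$ on $I$, and $|s(y)-y|\le C|I|^{1+\alpha}$ on $\overline I$. But $s$ moves an endpoint of $J$ by at least $|J|$. This proves (2).

Iterating (2) gives a constant $C_1$, independent of $n$, such that
$$\ell_m(n)^\alpha\le C_1\,\ell_1(n)^{\alpha(1+\alpha)^{m-1}}\le C_1\,\ell_1(n).$$
So $D=C\sum_{n\ge0}\ell_m(n)^\alpha$ is finite. For $y,z\in J_m$ and $n\geq0$, the chain rule gives
$$\left|\log\frac{(f^n)'(y)}{(f^n)'(z)}\right|\le\sum_{i=0}^{n-1}C\,|f^i(y)-f^i(z)|^\alpha\le D.$$
By the mean value theorem and (2) with $k=m$,
$$0<e^{-D}\,\frac{|J_{m+1}|}{|J_m|}\ \le\ \frac{\ell_{m+1}(n)}{\ell_m(n)}\ \le\ C\,\ell_m(n)^\alpha .$$
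The right side tends to $0$ as $n\to\infty$, a contradiction. Thus $G_{k(\alpha)}=G_{m+1}$ is trivial.

### The line

The group $G_1$ has a global fixed point $p$. Otherwise $\mathbb R$ would be an orbital of both $G$ and $G_1$, contrary to Lemma 2(b). Each closed half-line bounded by $p$ is smoothly diffeomorphic to $[0,1)$. Applying the previous case to the two restrictions of $G_1$ shows that $G_{k(\alpha)+1}$ is trivial.

### The circle

Let $\widetilde G\le\mathrm{Diff}^{1+\alpha}_+(\mathbb R)$ be the group of all lifts of elements of $G$. It is a central extension of $G$ by $\mathbb Z$.

Given two elements of $\widetilde G$, their images in $G$ satisfy a relation $u=v$ between distinct positive words of equal length. In $\widetilde G$, the values of $u$ and $v$ differ by a central element, so $uv=vu$. The words $uv$ and $vu$ are distinct, so $\widetilde G$ is NFS. By the case of the line, $\widetilde G$ has derived length at most $k(\alpha)+1$, and hence so does $G$. ∎

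## 5. From solvable to virtually nilpotent

Part 2 of the Theorem follows from part 1 and the next lemma, which again comes from relation (1).

**Lemma 3** (Rosenblatt). *A finitely generated solvable NFS group $G$ is virtually nilpotent.*

*Proof.* By Lemma 1, the abelian groups $A_k=G_k/G_{k+1}$ are finitely generated. Only finitely many are nontrivial. Let $T_k$ be the finite torsion subgroup of $A_k$. Conjugation on $A_k/T_k\cong\mathbb Z^{d_k}$ gives a representation $\rho_k:G\to\mathrm{GL}_{d_k}(\mathbb Z)$.

Let $\lambda$ be an eigenvalue of $\rho_k(g)$. An eigenvector of the transpose gives a nonzero homomorphism $\varphi:G_k\to(\mathbb C,+)$ with $\varphi(gag^{-1})=\lambda\varphi(a)$ for all $a\in G_k$. Choose $a$ with $\varphi(a)\ne0$ and apply $\varphi$ to (1). This gives
$$\sum_{i=0}^n(\varepsilon_i-\delta_i)\lambda^i=0.$$
The coefficients lie in $\{-1,0,1\}$ and the leading one is nonzero, so $|\lambda|<2$. The same applies to every power of $g$, so $|\lambda|\le1$.

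Let $H$ be the finite-index subgroup of those $h\in G$ which, for every $k$, act trivially on $T_k$ and satisfy $\rho_k(h)\equiv\mathrm{Id}\pmod{2d_k+1}$. For $h\in H$, the trace of $\rho_k(h)$ lies in $[-d_k,d_k]$ and is congruent to $d_k$ modulo $2d_k+1$. It therefore equals $d_k$, which forces every eigenvalue to be $1$.

By Kolchin's theorem, each $A_k\otimes\mathbb Q$ has a flag on whose successive quotients $H$ acts trivially. Pull these flags back to the groups $G_k$. Since $H$ also acts trivially on each $T_k$, this refines the derived series to a chain
$$G=N_0\ge N_1\ge\dots\ge N_r=\{1\}\qquad\text{with}\qquad [H,N_i]\le N_{i+1}.$$
Hence $H$ is nilpotent. ∎

This completes the proof of the Theorem.

## Appendix: failure in class $C^1$

This appendix is not used above and is not new. It is a minor variant of the argument of [KMST]. Grigorchuk and Machì [GM] showed that there is a finitely generated left-orderable group of intermediate growth, so the following statement gives [N1, Theorem A].

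**Proposition.** *A finitely generated left-orderable group $G$ of subexponential growth embeds in $\mathrm{Diff}^1_+([0,1])$, with its generators arbitrarily $C^1$-close to the identity.*

*Proof.* Let $|g|$ denote word length, and fix $\eta>0$. Since $\sum_g e^{-t|g|}<\infty$ for all $t>0$, we can choose $c_j>0$ so that
$$w(n)=\sum_{j\ge1}c_je^{-\eta n/j}\qquad\text{satisfies}\qquad\sum_{g\in G}w(|g|)=1.$$
We have $e^{-\eta}\le w(n+1)/w(n)\le1$. This ratio tends to $1$, because any fixed finite set of terms of the series contributes $o(w(n))$.

Let $I_g\subseteq[0,1]$ be the open interval of length $w(|g|)$ with left endpoint $\sum_{h<g}w(|h|)$. Parametrize it by Yoccoz's chart
$$\psi_g(y)=\operatorname{midpoint}(I_g)+\frac u\pi\arctan(uy),\qquad u=|I_g|,\quad y\in\mathbb R.$$
Let $h\in G$ act on $I_g$ by $\psi_{hg}\circ\psi_g^{-1}$. This is a faithful, order-preserving action on $\bigcup_g I_g$.

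With $v=|I_{hg}|$, the derivative of $h$ at $\psi_g(y)$ is $(y^2+u^{-2})/(y^2+v^{-2})$. It tends to $1$ at the endpoints of $I_g$ and lies between $1$ and $v^2/u^2$. For fixed $h$, we have $v/u\to1$ as $|g|\to\infty$. So this derivative, extended by $1$ outside $\bigcup_g I_g$, is a continuous positive function $D_h$ on $[0,1]$.

Since $\bigcup_g I_g$ has full measure and $h$ preserves order, the $C^1$ diffeomorphism $x\mapsto\int_0^xD_h$ extends $h$. By density these extensions form an action. The derivatives of the generators lie in $[e^{-2\eta},e^{2\eta}]$. ∎
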